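\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\zb{\bar z}
\def\d{{\rm d}}
\def\aa{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\tr{{\rm tr}}
\title{Quantization of the M\"obius Curvature\\ of Willmore Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that a Willmore surface has constant M\"obius curvature $\K$. We prove that $\K=0$ or $\K=2/d$ with $d$ a positive integer, for S-Willmore surfaces in $\S^n$ with $n$ arbitrary, and for all Willmore surfaces in $\S^4$. Both results are local, and the first is sharp. We deduce that the Veronese sphere and the Clifford torus are the only closed umbilic-free Willmore surfaces of constant $\K$ in $\S^4$. The proofs rest on the tau function of the complexified Willmore equation and on growth estimates which exclude natural boundaries.
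\end{abstract}

\section{Introduction}

This paper asks which constants can be the M\"obius curvature of a Willmore surface.

The model is a theorem about minimal surfaces in the unit sphere $\S^n$. If such a surface has constant Gaussian curvature, even locally, then the constant is $0$ or $2/(m(m+1))$ for a positive integer $m$, whatever the codimension (Calabi \cite{calabi2}, Kenmotsu \cite{ken1}, Bryant \cite{bryant1}). So the curvature is quantized and is never negative.

In conformal geometry the induced metric is replaced by the M\"obius metric, and minimal surfaces by Willmore surfaces. Let $\K$ be the curvature of this metric. Ma and Wang \cite{mw} classified Willmore surfaces of constant $\K$ in $\S^3$, and isotropic ones in $\S^4$. They found minimal surfaces in $\R^3$ ($\K=1$), the Clifford torus ($\K=0$), complex curves in $\C^2$ ($\K=2$) and the Veronese sphere ($\K=\frac12$). They conjectured that there are no others, raised the problem in $\S^n$, and drew attention to the quantization and non-negativity in their results.

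We prove these two properties in every codimension for S-Willmore surfaces, that is, Willmore surfaces which have a dual surface \cite{ejiri}. This class contains the minimal surfaces in $\R^n$, $\S^n$ and $\H^n$. All surfaces below are connected and oriented.

\medskip
\noindent{\bf Theorem A.~~}{\it
Let $y:M\to\S^n$ be an S-Willmore surface without umbilic points and with $\K$ constant. Then $\K=0$, or $\K=2/d$ for a positive integer $d$. Each of these values occurs for suitable $n$.}

\medskip
In $\S^4$ no duality assumption is needed.

\medskip
\noindent{\bf Theorem B.~~}{\it
Let $y:M\to\S^4$ be any Willmore surface without umbilic points and with $\K$ constant. Then $\K=0$, or $\K=2/d$ for a positive integer $d$.}

\medskip
Neither theorem assumes completeness. The local list conjectured in \cite{mw} has to be enlarged by flat homogeneous planes (see \cite{dw1,dw2} and Section~\ref{sec-remarks}). For closed surfaces, however, the conjecture is true.

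\medskip
\noindent{\bf Theorem C.~~}{\it
Let $y:M\to\S^n$ be a closed Willmore surface without umbilic points and with $\K$ constant. Suppose that $y$ is S-Willmore or that $n=4$. Then $M$ is a sphere, or $y$ is M\"obius equivalent to a flat minimal torus in $\S^n$. If $n=4$, then $y$ is M\"obius equivalent to the Veronese sphere or to a covering of the Clifford torus.}

\medskip
For a minimal surface in a space form, the M\"obius metric is the third fundamental form. Theorem~A therefore restricts the constant values of its curvature $K_{III}$ in $\S^n$ and $\H^n$ for all $n$. In $\R^n$ this follows from Calabi's theorem on holomorphic curves \cite{calabi1}; see Hoffman and Osserman \cite{ho}. Special classes of minimal surfaces in spheres were treated by Sakaki \cite{sakaki}. Dorfmeister and Wang \cite{dw2} excluded $\K<0$ for \emph{homogeneous} Willmore surfaces.

The argument of \cite{mw} reduces the problem to an identity for isoparametric functions, and depends on the low codimension. Calabi's argument uses a positive definite Hermitian form, which M\"obius geometry lacks. We proceed as follows. Treat $z$ and $w=\zb$ as independent variables. Then half the M\"obius metric has the form $\partial_z\partial_w\log\tau$ with $\tau$ holomorphic, and constant curvature means $\tau=(1+\K zw)^{2/\K}$. If the data of the surface can be continued up to the curve $1+\K zw=0$, then $2/\K$ is an order of vanishing. The difficulty is a possible natural boundary. We show that such a boundary forces certain invariants to grow like a power of the inverse distance, and then that the Willmore equation does not let them grow so fast.

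Several of the tools are classical. Lemma~\ref{lem-tau} combines the loop group factorization of \cite{dpw} with the tau function of Segal and Wilson \cite{sw}. The last step of Proposition~\ref{prop-criterion} is in the spirit of McQuillan's tautological inequality \cite{mcq}, and Lemma~\ref{lem-osc} uses Zalcman's rescaling \cite{zalcman}. Section~\ref{sec-remarks} says what remains open.

\section{Surface theory and its complexification}

We follow \cite{bpp}. Let $y:M\to\S^n$ be a conformal immersion and $z$ a complex coordinate. Let $Y$ be the lift to the light cone in $\R^{n+1,1}$ with $|\d Y|^2=|\d z|^2$. The mean curvature sphere is a rank four bundle $V$ with complex frame $Y,Y_z,Y_{\zb},N$. The only non-zero inner products among these are $\<Y_z,Y_{\zb}\>=\frac12$ and $\<Y,N\>=-1$. Let $s$ be the Schwarzian, $\kappa$ the Hopf differential, and $k=\<\kappa,\bar\kappa\>$. For $\xi\in\Gamma(V^\perp)$,
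\begin{equation}\label{structure}
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa, & N_z&=-2kY_z-sY_{\zb}+2D_{\zb}\kappa,\\
Y_{z\zb}&=-kY+\tfrac12N, & \xi_z&=D_z\xi+2\<\xi,D_{\zb}\kappa\>Y-2\<\xi,\kappa\>Y_{\zb}.
\end{aligned}
\end{equation}
The M\"obius metric is $4k|\d z|^2$. The surface is Willmore iff $D_{\zb}D_{\zb}\kappa+\frac{\bar s}2\kappa=0$, and S-Willmore iff in addition $D_{\zb}\kappa$ is parallel to $\kappa$. Willmore surfaces are real analytic.

We need these equations in a complex form. Let $S_\pm$ be two copies of $\C^2$ with area form $\wedge$. Give $V=S_+\otimes S_-$ the product of the two area forms, a symmetric bilinear form. Let $E$ be a finite dimensional complex space with a non-degenerate symmetric form, and put $G=SL(S_+)\times SL(S_-)\times SO(E)$. An element $t\otimes e\in V\otimes E$ acts skew-symmetrically on $V\oplus E$ by
\[
x\mapsto\<t,x\>e\quad(x\in V),\qquad \xi\mapsto-\<e,\xi\>t\quad(\xi\in E).
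\]
A \emph{solution} on a domain in the $(z,w)$-plane is a holomorphic $G$-connection $D$ together with holomorphic sections
\[
\varphi\in S_+,\quad A\in S_-\otimes E,\quad \psi\in S_-,\quad B\in S_+\otimes E,
\]
such that, with $a=\varphi\otimes A$ and $b=B\otimes\psi$ in $V\otimes E$,
\begin{equation}\label{solution}
D_w\varphi=D_wA=0,\qquad D_z\psi=D_zB=0,\qquad R:=[D_w,D_z]=[a,b].
\end{equation}
Then $D+\lambda^{-1}a\,\d z+\lambda b\,\d w$ is flat for all $\lambda\in\C^*$. Put
\[
u=A\wedge\psi\in E,\qquad v=\varphi\wedge B\in E,\qquad h=\<u,v\>=-\tr_V(ba)=-\tr_E(ba).
\]
A change of the coordinate $w$ multiplies $B$ and $h$ by its Jacobian factor. We call $\aa=(\varphi,A)$ the \emph{$z$-data} and $\bb=(\psi,B)$ the \emph{$w$-data}.

A solution \emph{of rank one} is one with $A=\chi\otimes\alpha$ and $B=\hat\varphi\otimes\beta$, where $\chi,\alpha$ are $D_w$-parallel and $\hat\varphi,\beta$ are $D_z$-parallel. For these we take $\aa=(\varphi,\chi,\alpha)$ and $\bb=(\psi,\hat\varphi,\beta)$.

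\begin{lemma}\label{lem-real}
A Willmore surface gives locally a solution with $w=\zb$ on the surface, $h=2k$ and $\varphi\wedge D_z\varphi=1$. If the surface is S-Willmore and umbilic-free, the solution has rank one.
\end{lemma}
\begin{proof}
Take $E=V^\perp\otimes\C$, and let $D$ be the diagonal part of $\d$. With $c={\rm i}/\sqrt2$, define unimodular frames $\varphi,\varphi_1$ and $\psi,\psi_1$ by
\[
Y=c\,\varphi\otimes\psi,\quad Y_z=c\,\varphi_1\otimes\psi,\quad Y_{\zb}=c\,\varphi\otimes\psi_1,\quad N=2c\,\varphi_1\otimes\psi_1 .
\]
By \eqref{structure}, $D_z\varphi=\varphi_1$, $D_z\varphi_1=-\frac s2\varphi$, $D_{\zb}\varphi=0$ and $D_{\zb}\varphi_1=-k\varphi$. The conjugate equations hold for $\psi,\psi_1$. Moreover $\d=D+a\,\d z+b\,\d\zb$ with
\[
A=2c(\psi_1\otimes\kappa-\psi\otimes D_{\zb}\kappa),\qquad B=2c(\varphi_1\otimes\bar\kappa-\varphi\otimes D_z\bar\kappa).
\]
The Willmore equation says $D_{\zb}A=0=D_zB$, and flatness of $\d$ gives $R=[a,b]$. We have $u=-2c\kappa$ and $v=2c\bar\kappa$, so $h=2k$. Now extend analytically. In the S-Willmore case $A$ and $B$ are decomposable, and their factors can be rescaled to be parallel.
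\end{proof}

If $\K$ is constant, the M\"obius metric is $4|\d f|^2/(1+\K|f|^2)^2$ for a local coordinate $f=f(z)$ centred at any chosen point $z=0$. Using $\bar f$ as the coordinate $w$, we get
\begin{equation}\label{h}
h=\frac{2f'(z)}{(1+\K f(z)w)^2},\qquad f(0)=0 .
\end{equation}

From now on a prime denotes $D_z$, and a dot the covariant derivative in the second variable. Write $(p\odot q)x=(p\wedge x)q+(q\wedge x)p$. The identity $2(p\wedge x)q=(p\wedge q)x+(p\odot q)x$ turns $R=[a,b]$ into
\begin{equation}\label{curv}
R|_{S_+}=\tfrac12\varphi\odot\<B,u\>,\quad R|_{S_-}=\tfrac12\psi\odot\<A,v\>,\quad R\xi=\<u,\xi\>v-\<v,\xi\>u\ \ (\xi\in E).
\end{equation}
In particular $(\varphi')^{\displaystyle\cdot}=R\varphi=-\frac h2\varphi$, so $\varphi\wedge\varphi'$ is independent of $w$. Suppose it equals $1$, and define $s$ by $\varphi''=-\frac s2\varphi$. Expanding $(\varphi'')^{\displaystyle\cdot}=R\varphi'+(R\varphi)'$ in the frame $\varphi,\varphi'$ gives
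\begin{equation}\label{sdot}
\dot s=h'+2\<u,v'\>,\qquad v''=-\tfrac s2v .
\end{equation}

\section{The tau function}

Let $U$ be a disc about $z=0$. Let $X$ be a simply connected Riemann surface with a local biholomorphism $w:X\to\C$ and a base point $\omega_0$.

\begin{lemma}\label{lem-tau}
Let holomorphic data $\aa_0$ on $U$ and $\bb_0$ on $X$ be given.
\begin{enumerate}
\item[(i)] Near $(0,\omega_0)$ there is a unique solution with $D_z=\partial_z$, such that $\aa=\aa_0$ on $U\times\{\omega_0\}$, and $\bb=\bb_0$, $D_w=\partial_w$ on $\{0\}\times X$.
\item[(ii)] There is a holomorphic function $\tau$ on $U\times X$, equal to $1$ on these two axes, with $\partial_z\partial_w\log\tau=h$. If $\tau$ has no zeros, the solution extends to $U\times X$.
\item[(iii)] Suppose that $h$ is given by \eqref{h}. If $1+\K fw$ vanishes somewhere on $U\times X$, then $2/\K$ is a positive integer. Otherwise $\tau$ has no zeros.
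\end{enumerate}
\end{lemma}
\begin{proof}
Form $a_0(z)$ and $b_0(\omega)$ from the data, and solve
\[
\partial_z\Phi=-\lambda^{-1}a_0\Phi,\quad\Phi(0)=I,\qquad \partial_w\Psi=-\lambda b_0\Psi,\quad\Psi(\omega_0)=I .
\]
For a solution as in (i), the parallel frame of the flat connection is $F=F_+\Phi=F_-\Psi$. Here $F_+$ is entire in $\lambda$, and $F_-$ is entire in $\lambda^{-1}$ with $F_-|_{\lambda=\infty}=I$. Thus
\[
\gamma:=\Psi\Phi^{-1}=F_-^{-1}F_+ .
\]
Conversely, suppose $\gamma$ has such a factorization. It is unique, so $F_\pm$ are orthogonal and inherit the symmetry $\gamma(-\lambda)=\sigma\gamma(\lambda)\sigma$, where $\sigma=1$ on $V$ and $-1$ on $E$. Write $F_+=g(I+\lambda\mu+\cdots)$. Comparing the two expressions for $F$ gives
\[
-\d F\,F^{-1}=\lambda^{-1}ga_0g^{-1}\d z+(\lambda b_0-g_wg^{-1})\d w .
\]
After lifting $g$ to $G$, the data $(g\aa_0,\bb_0)$ form a solution. This proves (i).

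Let $P_+$ be the projection of $L^2(S^1,V\oplus E)$ onto the non-negative modes, $P_-=I-P_+$, and $T(\gamma)=P_+\gamma P_+$. The factorization exists exactly where $T(\gamma)$ is invertible, and is then holomorphic in the parameters \cite[Ch.~8]{ps}. The operator
\begin{equation}\label{fredholm}
T(\Psi^{-1})T(\gamma)T(\Phi)=I+T(\Psi^{-1})P_+\Psi\,P_-\Phi^{-1}T(\Phi)
\end{equation}
differs from $I$ by a trace class operator. It preserves the two subspaces $\{x:x(-\lambda)=\pm\sigma x(\lambda)\}$. Its determinants $\tau_\pm$ on them are holomorphic on $U\times X$ and equal $1$ on the axes.

Let $\Pi$ be the projection onto constants. Then
\[
\partial_z\big(T(\gamma)T(\Phi)\big)=P_+\gamma\lambda^{-1}a_0\Pi\, T(\Phi),\qquad T(\gamma)^{-1}=T(F_+^{-1})T(F_-).
\]
Hence $\partial_z\log\tau_+=\tr_V(\mu a_0)$ and $\partial_z\log\tau_-=\tr_E(\mu a_0)$. Since $\partial_w\mu=-g^{-1}bg$, both functions satisfy $\partial_z\partial_w\log\tau_\pm=h$. So they coincide, and $\tau=\tau_\pm$ proves (ii).

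In (iii), let $m\ge0$ be the order of $\tau$ along a component of the curve $1+\K fw=0$. At a generic point of that component, $\partial_z\partial_w\log\tau$ equals $m\K f'/(1+\K fw)^2$ plus a holomorphic function. Thus $m\K=2$. If the curve is empty, then $h$ is holomorphic and $\tau=\exp\iint h$.
\end{proof}

\begin{lemma}\label{lem-nil}
In Lemma~\ref{lem-tau}, suppose that $h$ is given by \eqref{h} with $\K\ne0$, and that all products $a_0(z_1)a_0(z_2)a_0(z_3)$ vanish. Then $2/\K$ is a positive integer. The same holds with any base point in place of $z=0$.
\end{lemma}
\begin{proof}
Both $\Phi$ and $\Phi^{-1}$ are polynomials of degree at most two in $\lambda^{-1}$. So $P_-\Phi^{-1}T(\Phi)=-P_-\Phi^{-1}P_-\Phi P_+$ involves only finitely many modes. By \eqref{fredholm}, $\tau$ is a finite sum of products of a function of $z$ and a function of $w$. The same is then true of $(1+\K fw)^{2/\K}$, and by analytic continuation this holds near $f=w=0$. There the matrix of Taylor coefficients is diagonal, with entries $\binom{2/\K}{j}\K^j$. It has finite rank only if $2/\K$ is a positive integer.
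\end{proof}

Let $\DD$ be the unit disc. We say that a function on $\DD$ \emph{grows slowly} if it is $O((1-|\omega|)^{-\varepsilon})$ for every $\varepsilon>0$. A solution on $U\times\DD$, with second coordinate $\omega$, is \emph{tame} if
\begin{equation}\label{tame}
h=m(\omega)h_0(z,\omega),\qquad 0<|m(\omega)|\le\frac C{1-|\omega|},\qquad h_0^{\pm1}\ \text{bounded}.
\end{equation}
Write $\aa_j=D_z^j\aa$ for the jets of the $z$-data. The next result is the main tool of the paper.

\begin{proposition}\label{prop-criterion}
Let a solution near $(0,0)$ satisfy \eqref{h} with $\K\ne0$. Let $I_1,I_2,\dots$ be $G$-invariant polynomials in the $\aa_j$. Assume:
\begin{enumerate}
\item[(a)] On some disc $\Delta$ in the line $z=0$ there is a holomorphic $G$-frame in which all components of all $\aa_j$ are algebraic over $\C(I_1,I_2,\dots)$.
\item[(b)] Each $I_l(0,\cdot)$ grows slowly for every tame solution on $U\times\DD$, $U$ a small disc about $0$, whose $z$-data on $\omega=0$ are those of the given solution on a line $w=w_0$.
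\end{enumerate}
Then $2/\K$ is a positive integer. The same holds if both the given solution and those in {\rm(b)} are required to have rank one.
\end{proposition}
\begin{proof}
\emph{Step 1: an algebraic differential equation.}
In the frame of (a), write $D_w=\partial_w+Q$ on $z=0$. By \eqref{solution} there are universal polynomials $P_j,H_j$ with
\begin{equation}\label{jets}
\partial_w\aa_j=P_j(\aa_0,\dots,\aa_{j-1},\bb)-Q\aa_j,\qquad \partial_z^jh=H_j(\aa_0,\dots,\aa_j,\bb).
\end{equation}
Let $\mathcal M$ be the field of meromorphic functions on $\Delta$. Let $\mathcal F$ be the algebraic closure of its subfield $\C(w,\aa_0,\aa_1,\dots)$, taken inside an algebraic closure of $\mathcal M$.

Regard the finitely many components of $Q$ and $\bb$ as unknowns, and impose the following polynomial equations over $\mathcal F$. First, $H_j=\partial_z^jh(0,w)$ for all $j$; the right side is a polynomial in $w$. Second, for every polynomial relation $r(w,\aa_0,\aa_1,\dots)=0$ over $\C$,
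\[
\frac{\partial r}{\partial w}+\sum_j\frac{\partial r}{\partial\aa_j}\,(P_j-Q\aa_j)=0 .
\]
The given solution solves these equations in $\mathcal M$. By the Nullstellensatz they have a solution in $\mathcal F$, which we now denote by $Q,\bb$. The second set of equations says that $\partial w=1$ and $\partial\aa_j=P_j-Q\aa_j$ define a derivation $\partial$ of $\mathcal F$. It need not be the original $\partial_w$.

Choose $j_0$ so that $Q$ and $\bb$ are algebraic over $\C(w,\aa_0,\dots,\aa_{j_0})$. Then $\C(w,\aa_0,\dots,\aa_{j_0},Q,\bb)$ is stable under $\partial$. Adjoin to these generators the inverse of a common denominator of their derivatives. We obtain $x=(x_1,\dots,x_\ell)$, with $x_1=w$, such that
\[
\partial x=p(x),\qquad p\ \text{a polynomial map}.
\]
By (a), each $x_i$ is a root of a polynomial with coefficients in $\C[w,I_1,I_2,\dots]$ and leading coefficient $c_i\ne0$. After shrinking $\Delta$, the $x_i$ are holomorphic functions on it. Fix $w_0\in\Delta$ at which no $c_i$ vanishes.

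\emph{Step 2: a new solution.}
Let $X$ be the universal cover of the leaf of the nowhere vanishing vector field $p$ through the point $x(w_0)\in\C^\ell$. It carries a base point $\omega_0$, a holomorphic map $x:X\to\C^\ell$, and the local biholomorphism $w=x_1$. In particular $Q$ and $\bb$ are holomorphic on $X$. Remove $Q$ by a gauge transformation, and apply Lemma~\ref{lem-tau} to $\bb$ and to the $z$-data of the given solution on $w=w_0$.

Before that change of gauge, the jets of the new solution on $z=0$ solve the first system in \eqref{jets} with initial values $\aa_j(w_0)$. On the other hand,
\[
\zeta\longmapsto\sum_i\frac{(\partial^i\zeta)(w_0)}{i!}(w-w_0)^i
\]
is a homomorphism of differential rings from $\C[x,\aa_0,\aa_1,\dots]$ to power series. By uniqueness for the triangular system \eqref{jets}, it maps $x$ and $\aa_j$ to the corresponding functions of the new solution. So all algebraic relations among them persist. In particular the new solution also satisfies \eqref{h}.

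Suppose that $2/\K$ is not a positive integer. By Lemma~\ref{lem-tau}, $1+\K fw\ne0$ on $U\times X$, and the solution extends to $U\times X$. Since $f(U)$ is a neighbourhood of $0$, the function $w$ is bounded on $X$. Hence we may identify $(X,\omega_0)$ with $(\DD,0)$. On a smaller disc $U$ the solution is tame, with $m=\d w/\d\omega$. By (b), all $I_l$ grow slowly.

\emph{Step 3: the contradiction.}
Let $[\,\cdot\,]_t$ denote the mean over $|\omega|=t$. Jensen's formula gives $[\log^+|1/c_i|]_t\le[\log^+|c_i|]_t-\log|c_i(0)|$. The equations satisfied by the $x_i$ therefore imply
\begin{equation}\label{small}
[\log(1+|x|)]_t=o\big(\log\tfrac1{1-t}\big)\qquad(t\to1).
\end{equation}
Since $p$ is polynomial, the solution of $\d x/\d w=p(x)$ starting at $x(\omega)$ exists on a $w$-disc of radius $c(1+|x(\omega)|)^{-C}$, where $c,C>0$ are constants. This gives an inverse of $w$ from that disc into $\DD$. By the Schwarz lemma,
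\[
c\,(1+|x(\omega)|)^{-C}\le(1-|\omega|^2)\,|m(\omega)| .
\]
The function $\log|m|$ is harmonic. Taking logarithms and means, we find
\[
C\,[\log(1+|x|)]_t\ge\log\tfrac1{1-t^2}-O(1),
\]
which contradicts \eqref{small}.
\end{proof}

\section{S-Willmore surfaces with $\K\equiv c$ in $\S^n$}

The following estimate is used here and in the next section.

\begin{lemma}\label{lem-hill}
Suppose $x''=-\frac s2x$ and $|s|\le\Lambda^2$ on the disc $|z-z_0|\le1/\Lambda$. Then every holomorphic $g$ on that disc satisfies $|gx'|(z_0)\le C\Lambda\max|gx|$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Rescale so that $\Lambda=1$ and $|x(z_0)|+|x'(z_0)|=1$. Such functions $x$ form a normal family with no identically zero limit. So there is an absolute $c>0$ such that each of them satisfies $|x|\ge c$ on some circle about $z_0$ of radius at most $\frac12$. Apply the maximum principle to $g$.
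\end{proof}

For a solution of rank one, put
\[
x_+=\varphi\wedge\hat\varphi,\qquad x_-=\chi\wedge\psi,\qquad e=\<\alpha,\beta\>,\qquad\text{so that}\quad h=x_+x_-e .
\]
By \eqref{curv}, the curvature has the same form on $S_-$ as on $S_+$, with $\chi$ in place of $\varphi$. Hence $\chi\wedge\chi'$ is independent of $w$. When it equals $1$, define $s_-$ by $\chi''=-\frac12s_-\chi$, and write $s_+=s$. Then \eqref{sdot} and its analogue read
\begin{equation}\label{rankone}
x_\pm''=-\tfrac12s_\pm x_\pm,\qquad \dot s_\pm=h'+2h\,\frac{x_\pm'}{x_\pm}.
\end{equation}
On $E$ the curvature is
\begin{equation}\label{curvE}
R\xi=x_+x_-\big(\<\alpha,\xi\>\beta-\<\beta,\xi\>\alpha\big).
\end{equation}
The point is that $h$ is a product. If $h$ has no zeros, then $x_\pm$ have none.

\begin{lemma}\label{lem-growth1}
Let a solution of rank one with $\varphi\wedge\varphi'=1$ be defined on $U\times\DD$ or $U\times\C$. Suppose $h=m(\omega)h_0$, where $m$ has no zeros and $h_0^{\pm1}$ are bounded. Then, locally uniformly in $z$,
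\[
|s_+|^{1/2}+|x_+'/x_+|\le C\Big(1+\int_{[0,\omega]}|m|\,|\d\omega|\Big).
\]
If $\chi\wedge\chi'=1$, the same holds for $s_-$ and $x_-$.
\end{lemma}
\begin{proof}
Take a closed disc $|z|\le r$ in $U$. Put $\delta(z)=r-|z|$ and $\N(\omega)=1+\max_z\delta|s_+|^{1/2}$. Lemma~\ref{lem-hill}, with $\Lambda=2\N/\delta$ and $g=1/x_+$, gives $\delta|x_+'/x_+|\le C\N$. By \eqref{rankone}, $\delta^2|\dot s_+|\le C|m|\N$. So the maximum $\N_*$ of $\N$ on the segment $[0,\omega]$ satisfies $\N_*^2\le C+C\N_*\int|m||\d\omega|$. This proves the estimate, and the other sign is identical.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume $\K\ne0$, and take the solution of rank one given by Lemma~\ref{lem-real}. Let $E_1\subset E$ be the span of $\alpha,\alpha',\alpha'',\dots$, and work on an open set where its rank is constant. It is $D_z$-parallel. By \eqref{curvE} and induction on the order of the derivative,
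\begin{equation}\label{span}
D_wE_1\subset E_1+\C\beta .
\end{equation}
There are three cases.

\emph{Case 1: $\chi\wedge\chi'\equiv0$.} In a $D_z$-parallel frame on a line $w=w_0$, the direction of $\chi$ is constant. So $a_0(z_1)a_0(z_2)$ vanishes on $E$, and Lemma~\ref{lem-nil} applies.

\emph{Case 2: $\beta\notin E_1$ at generic points.} By \eqref{span}, projection along $\beta$ defines a connection on $E_1$. For this connection $\alpha$ is $D_w$-parallel and the linear form $\beta^*=\<\beta,\cdot\>$ is $D_z$-parallel. Since $\beta'=0$, its curvature is the $E_1$-component of \eqref{curvE}, namely $\xi\mapsto-x_+x_-\beta^*(\xi)\alpha$.

Replace $E$ by $E_1\oplus E_1^*$, with the duality pairing as quadratic form, and replace $\beta$ by $\beta^*$. By \eqref{curv} this is again a solution, with the same $h$. Now $E_1$ is isotropic and $D_z$-parallel, so $a_0(z_1)a_0(z_2)$ vanishes on $V$. Again Lemma~\ref{lem-nil} applies.

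\emph{Case 3: $\chi\wedge\chi'\not\equiv0$ and $\beta\in E_1$.} Now $E_1$ is parallel. On the real surface it contains $\kappa$ and $\bar\kappa$. Its conjugate is also parallel and contains $\kappa$, so the two coincide. Thus $E_1$ is non-degenerate, and we may take $E=E_1$. Put $G_{ij}=\<\alpha^{(i)},\alpha^{(j)}\>$. Centre the coordinates at a real point where $\chi\wedge\chi'\ne0$ and $\det(G_{ij})_{0\le i,j<\dim E}\ne0$. Rescale $\chi$ and $\alpha$ by functions of $z$ so that $\chi\wedge\chi'=1$.

We apply Proposition~\ref{prop-criterion}, taking for the $I_l$ the $G_{ij}$ and all $z$-derivatives of $s_\pm$. Condition (a) holds in the frames $(\varphi,\varphi')$ and $(\chi,\chi')$, together with an orthonormal frame of $E$ obtained algebraically from $\alpha,\alpha',\dots$ and their Gram matrix.

Consider a tame solution as in (b). The normalizations of $\varphi$ and $\chi$ persist. Put $L=1+\log\frac1{1-|\omega|}$. By Lemma~\ref{lem-growth1} and Cauchy's estimates, $s_\pm$, $x_\pm'/x_\pm$ and all their $z$-derivatives are $O(L^2)$, locally uniformly in $z$. Next,
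\[
(\alpha^{(j)})^{\displaystyle\cdot}=\sum_{l<j}\big(R\alpha^{(j-1-l)}\big)^{(l)} .
\]
By \eqref{curvE}, $\dot G_{ij}$ is therefore a linear combination of the $G_{i_1j_1}$ with $i_1+j_1<i+j$. The coefficients are sums of terms $(x_+x_-)^{(l_1)}e^{(l_2)}$. Each such term is $h$ times a polynomial in $x_\pm'/x_\pm$, $h'/h$ and their $z$-derivatives, so it is $O(L^C/(1-|\omega|))$. Integrating along radii, we see by induction that every $G_{ij}$ is bounded by a power of $L$. So (b) holds, and $2/\K$ is a positive integer.

It remains to realize the values. Take a complex curve in $\C^{d+1}$ whose derivative has components $\binom dj^{1/2}z^j$, $0\le j\le d$. It is minimal, with induced metric $(1+|z|^2)^d|\d z|^2$. Its M\"obius metric is $2d\,|\d z|^2/(1+|z|^2)^2$, of curvature $2/d$. The Clifford torus has $\K=0$.
\end{proof}

\section{Willmore surfaces with $\K\equiv c$ in $\S^4$}

Now $E=\mathcal L\oplus\mathcal L^{-1}$ is the sum of its two isotropic lines. Decompose
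\[
A=A_1+A_2,\qquad u=k_1+k_2,\qquad v=y_2+y_1,
\]
listing the $\mathcal L$-component first. Then $h=p+q$, where $p=k_1y_1$ and $q=k_2y_2$. So $h$ is a sum of two products, and the previous argument does not apply.

The function $A_1\wedge A_2$ is independent of $w$. For a surface it is a constant multiple of $\kappa\wedge D_{\zb}\kappa$, the coefficient of a holomorphic cubic differential. It vanishes identically exactly in the S-Willmore case. Otherwise we can choose $z$, near a generic point, so that
\begin{equation}\label{normal}
\varphi\wedge\varphi'=1,\qquad A_1\wedge A_2=1 .
\end{equation}
We assume \eqref{normal} in this section. Define a function $\nu$ and sections $U_1\in\mathcal L^2$, $U_2\in\mathcal L^{-2}$ by
\[
A_1'=-\nu A_1-U_1A_2,\qquad A_2'=U_2A_1+\nu A_2 .
\]
Since $k_i=A_i\wedge\psi$, the pair $k_1,k_2$ satisfies the same equations, while $y_i''=-\frac s2y_i$. We have $\psi=k_1A_2-k_2A_1$. By \eqref{curv}, $R$ acts on $\mathcal L$ as $q-p$, and
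\[
RA_1=\tfrac32(q-p)A_1-k_1y_2A_2,\qquad RA_2=\tfrac32(p-q)A_2-k_2y_1A_1 .
\]
As $(A_i')^{\displaystyle\cdot}=RA_i$, it follows that
\begin{equation}\label{nudot}
\dot\nu=\tfrac32(p-q),\qquad \dot U_1=k_1y_2,\qquad \dot U_2=-k_2y_1 .
\end{equation}
Introduce the functions
\[
P=U_1U_2,\quad J=U_1'U_2,\quad Y_i=k_iy_i',\quad F_1=U_1k_2y_1,\quad F_2=U_2k_1y_2 .
\]
Differentiation and \eqref{sdot} give
\begin{align}
p'&=Y_1-\nu p-F_1, & q'&=Y_2+\nu q+F_2,\label{pq}\\
\dot P&=F_2-F_1, & \dot s&=h'+2(Y_1+Y_2),\label{Pdot}
\end{align}
\begin{equation}\label{Jdot}
\dot J=U_1k_2y_1'+U_2k_1y_2'-F_1'+\nu(F_1-F_2)+(q-p)P .
\end{equation}
From \eqref{nudot}--\eqref{Pdot} we obtain the conservation law
\begin{equation}\label{T}
\dot T=3h',\qquad T:=s+2P-\tfrac23\nu^2 .
\end{equation}

Fix $r>0$, put $\delta(z)=r-|z|$, and for solutions defined near $|z|\le r$ set
\[
\N(\omega)=\max_{|z|\le r}\ \delta(z)\max\big(|\nu|,|s|^{1/2},|P|^{1/2}\big).
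\]
The key fact is that $\N$ can hardly vary once it is large.

\begin{lemma}\label{lem-osc}
For every $\theta<1$ there is $L>0$ with the following property. Suppose a solution on $\{|z|\le r\}\times\DD$ satisfies
\[
\N(0)\ge L,\qquad \N\le2\N(0),\qquad |h|\le\N(0)/L .
\]
Then $\N(\omega)\ge\theta\N(0)$ for $|\omega|\le\frac12$.
\end{lemma}
\begin{proof}
Otherwise take a sequence of counterexamples with $L\to\infty$. For each one, let $z_*$ realize $\N(0)$, and put $\Lambda=\N(0)/\delta(z_*)$. Use the coordinate $\Lambda(z-z_*)$. Divide $\nu,p,q,h$ by $\Lambda$, and $s,P,Y_i,F_i$ by $\Lambda^2$. Equations \eqref{pq}, \eqref{Pdot}, \eqref{T} and the first equation of \eqref{nudot} are unchanged. The new domains exhaust $\C\times\DD$, $h\to0$, and $\delta(z)/\delta(z_*)\to1$ on compact sets.

Along a subsequence, $\nu,s,P$ converge to bounded holomorphic functions on $\C\times\DD$. By Liouville's theorem they depend only on $\omega$. Also $\max(|\nu|,|s|^{1/2},|P|^{1/2})=1$ at $\omega=0$. It suffices to show that they are constant, since this contradicts the choice of the sequence.

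By \eqref{nudot}, $p$ and $q$ converge, and in the limit $q=-p$ and $\dot\nu=3p$. Lemma~\ref{lem-hill}, applied in a $D_z$-parallel frame of $\mathcal L$, bounds $Y_1$ by $p$ and $Y_2$ by $q$. Then \eqref{pq} bounds $F_1$ and $F_2$. So these also converge along a subsequence, with $|Y_i|+|F_i|\le C|p(\omega)|$ in the limit. They too depend only on $\omega$. If $p\equiv0$, then $\nu,s,P$ are constant by \eqref{Pdot}, as required.

Suppose instead that $p\ne0$ on some disc. There $\nu$ is a local coordinate. Put
\[
\eta_1=Y_1/p,\quad\eta_2=Y_2/q,\quad t_1=F_1/p,\quad t_2=F_2/q .
\]
Before the limit, $\eta_i=y_i'/y_i$ satisfies $\eta_i'+\eta_i^2=-s/2$, and $P=t_1t_2$. In the limit, \eqref{pq} and \eqref{Pdot} give
\[
\eta_1^2=\eta_2^2=-\frac s2,\quad t_1=\eta_1-\nu,\quad t_2=-\eta_2-\nu,\quad P=t_1t_2,\quad \frac{\d P}{\d\nu}=-\frac{t_1+t_2}3 .
\]
Moreover $T$ is constant, by \eqref{T}.

If $\eta_2=\eta_1$, then $P=\nu^2+s/2$ and $\d P/\d\nu=\frac23\nu$. But $T=4P-\frac83\nu^2$ gives $\d P/\d\nu=\frac43\nu$, which is absurd.

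If $\eta_2=-\eta_1$, then $t_1=t_2=t$, $P=t^2$ and $T=-4t\nu-\frac83\nu^2$. The equation for $P$ says that $t=0$, or $t=c-\nu/3$ with $c$ constant. Then $T=-\frac83\nu^2$ or $T=-4c\nu-\frac43\nu^2$. Neither is constant, so this case is impossible too.
\end{proof}

\begin{lemma}\label{lem-growth2}
For a tame solution on $U\times\DD$, the function $\N$ grows slowly. For a solution on $U\times\C$ with $h$ bounded, $\N(\omega)=O(1+|\omega|)$.
\end{lemma}
\begin{proof}
In the first case fix $0<\varepsilon\le1$. For $t<1$, let $\omega_t$ maximize $(t-|\omega|)^\varepsilon\N(\omega)$ on $|\omega|\le t$, and put $\rho=t-|\omega_t|$. Suppose the maxima tend to infinity along a sequence $t\to1$. Then $\N(\omega_t)\to\infty$ and $|\omega_t|\to1$.

On the disc of radius $\rho/2$ about $\omega_t$ we have $\N\le2\N(\omega_t)$. When this disc is rescaled to $\DD$, the function $h$ is multiplied by $\rho/2$, so it is uniformly bounded by \eqref{tame}. At distance $\rho/4$ from $\omega_t$ towards the origin, however, $\N\le(4/5)^\varepsilon\N(\omega_t)$. This contradicts Lemma~\ref{lem-osc}. So the maxima stay bounded, and $\N=O((1-|\omega|)^{-\varepsilon})$.

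In the second case suppose $\N(\omega_j)/|\omega_j|\to\infty$ with $|\omega_j|\ge1$. Repeat the argument with $\varepsilon=1$ and $t=2|\omega_j|$. Then $\N(\omega_t)\ge\N(\omega_j)/2$, while the rescaled $h$ is $O(t)$, so Lemma~\ref{lem-osc} applies. If $|\omega_t|\ge\rho/4$, we get the same contradiction. If not, the lemma gives $\N(0)\ge\theta\N(\omega_t)\to\infty$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A we may assume that $\K\ne0$ and that $y$ is not S-Willmore.

First, $P\not\equiv0$. Indeed, if $k_i\equiv0$, then the $D_w$-parallel section $A_i$ is a multiple of $\psi$. Since $\psi\wedge D_w\psi\ne0$ for a surface, this forces $A_i=0$, against \eqref{normal}. So $k_1,k_2\not\equiv0$, and by conjugation $y_1,y_2\not\equiv0$. Now \eqref{nudot} gives $U_1,U_2\not\equiv0$. Centre the coordinates at a real point where $P\ne0$.

We apply Proposition~\ref{prop-criterion}, taking for the $I_l$ all $z$-derivatives of $\nu,s,P,J$. On $z=0$ trivialize $\mathcal L$ so that $U_1=1$, and use the frames $(\varphi,\varphi')$ and $(A_1,A_2)$. Since $U_1'/U_1=J/P$ and $U_2=P/U_1$, all jets of $\varphi$ and $A$ are rational in the $I_l$. This is (a).

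Consider a tame solution as in (b). It satisfies \eqref{normal}. By Lemma~\ref{lem-growth2}, the functions $\nu,s,P$ grow slowly, locally uniformly in $z$. By \eqref{nudot}, \eqref{tame} and Cauchy's estimate in $\omega$, so do $(1-|\omega|)p$ and $(1-|\omega|)q$. Lemma~\ref{lem-hill} and \eqref{pq} give the same bound for $Y_i$ and $F_i$. A second use of Lemma~\ref{lem-hill} gives it for $U_1k_2y_1'$ and $U_2k_1y_2'$. So $(1-|\omega|)\dot J$ grows slowly by \eqref{Jdot}, and hence so does $J$. Cauchy's estimates in $z$ now give (b).
\end{proof}

\section{Closed surfaces}

By Theorems A and B and the Gauss--Bonnet formula, a surface as in Theorem~C is a sphere or a flat torus. For a torus we lift to $\C$, and choose $z$ so that $h$ is constant, with $w=\zb$ on the surface.

\begin{lemma}\label{lem-entire}
For a Willmore torus with $h$ constant, the solution extends to $\C^2$. Let $\zeta$ be an entire function with $\zeta(z+\gamma,w+\bar\gamma)=\zeta(z,w)$ for all periods $\gamma$. If $\zeta$ grows polynomially in $w$, uniformly for $z$ in some disc, then $\zeta$ is constant.
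\end{lemma}
\begin{proof}
By periodicity the solution is defined on a tube $|z-\bar w|<\epsilon$. Apply Lemma~\ref{lem-tau} at a real point $(z_0,\bar z_0)$, with discs of radius $\epsilon$ in the two coordinate lines. Since $\tau=e^{h(z-z_0)(w-\bar z_0)}$ has no zeros, the solution extends to the bidisc. These bidiscs cover the tube of width $2\epsilon$. Their non-empty intersections are convex and contain real points. Gauge equivalences are parallel for the flat connection and so continue analytically. Hence the extensions glue, and iteration proves the first claim.

For the second, write $\zeta=\sum_{j\le m}c_j(z)w^j$ with $c_j$ entire and $c_m\not\equiv0$. The coefficient $c_m$ is doubly periodic, hence constant. If $m\ge1$, then $c_{m-1}(z+\gamma)=c_{m-1}(z)-mc_m\bar\gamma$. So $c_{m-1}'$ is constant and $\bar\gamma/\gamma$ is the same for all non-zero periods, which is absurd.
\end{proof}

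\begin{proof}[Proof of Theorem C]
Suppose first that $y$ is an S-Willmore torus. By Lemmas \ref{lem-growth1} and \ref{lem-entire}, $s$ is constant. Then \eqref{rankone} gives $x_+'=0$ and $s=0$. Thus $D_z\bar\kappa=0$, and by \eqref{structure} the timelike vector $Z=N+2kY$ is constant. We have $\<Y,Z\>=-1$ and $Y_{z\zb}=-2kY+\frac12Z$. So $Y$ is a flat minimal immersion into the round sphere $\{\<Y,Y\>=0,\ \<Y,Z\>=-1\}$. For $n=4$ it covers the Clifford torus, by \cite{ken2}.

Next let $y$ be a torus in $\S^4$ which is not S-Willmore. Its cubic differential is a non-zero constant, so \eqref{normal} holds after scaling $z$. By Lemmas \ref{lem-growth2} and \ref{lem-entire}, the functions $\nu,s,P$ are constant. By \eqref{nudot} and \eqref{Pdot}, $p=q=h/2$ and $F_1=F_2$. Since $F_1F_2=pqP$, both $F_i$ are constant. Then \eqref{pq} gives $y_1'=\eta y_1$ and $y_2'=-\eta y_2$ with $\eta$ constant.

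On the surface, $p=q=h/2$ means that the normal connection is flat and that $|y_1|,|y_2|$ are constant. In a parallel unitary frame, therefore,
\[
y_1=c_1e^{\eta z-\bar\eta\zb},\qquad y_2=c_2e^{-\eta z+\bar\eta\zb}.
\]
So translations preserve $s$, and preserve $\kappa$ up to a parallel rotation of the normal bundle. By \eqref{structure} they are induced by M\"obius transformations. The surface lies in no 3-sphere, so the periods act trivially, and $y$ is an orbit of a compact torus. But such a group is conjugate into $SO(4)\subset SO(5)$, whose orbits lie in 3-spheres. This is a contradiction.

Finally let $M$ be a sphere and $n=4$. A Willmore 2-sphere in $\S^4$ is isotropic or is M\"obius equivalent to a minimal surface in $\R^4$ with planar ends \cite{ejiri,montiel}. By \cite[Theorem~B]{mw}, an isotropic surface of constant $\K$ is the Veronese sphere or a complex curve in $\C^2$. So if $y$ is not the Veronese sphere, it is minimal in $\R^4$, with $\ell$ planar ends, say. By \cite{ho}, either $\K=2$, or $\K=1$ and the surface lies in $\R^3$. Its M\"obius area is its absolute total curvature, so $4\pi/\K=4\pi(\ell-1)$. This leaves $\K=1$ and $\ell=2$. No minimal sphere in $\R^3$ has exactly two planar ends \cite{bryant2}.
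\end{proof}

\section{Further remarks}\label{sec-remarks}

Closedness cannot be dropped in Theorem~C, even when $\K=0$. Take a parallel orthonormal frame $n_1,n_2$ of a flat normal bundle, a constant $c\ne0$, and
\[
\kappa=\cos\theta\,n_1+\sin\theta\,n_2,\qquad\theta=cz+\bar c\zb,\qquad s=2c^2 .
\]
These data satisfy the Gauss, Ricci and Willmore equations. They define a flat homogeneous plane in $\S^4$ which is not S-Willmore. Homogeneous Willmore planes are described in general in \cite{dw2}.

Theorems A and B restrict the constant, but they do not classify the surfaces locally. The solution constructed in Proposition~\ref{prop-criterion} has the same $h$ as the given one, but need not come from the given surface. We have also not determined which integers $d$ occur in a fixed dimension. In $\S^4$ the known values are $d=1,2,4$.

Willmore surfaces in $\S^n$, $n\ge5$, which are not S-Willmore are not covered. Section~3 applies to them unchanged, but we lack the growth estimate (b). For S-Willmore surfaces that estimate came from the product form of $h$. In $\S^4$ it came from the fact that $p-q$ is the derivative of a local invariant. We expect that $\K\in\{0\}\cup\{2/d:d=1,2,\dots\}$ for all Willmore surfaces of constant M\"obius curvature.

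\begin{thebibliography}{99}

\bibitem{bryant1}
Bryant, R.: Minimal surfaces of constant curvature in $S^n$, Trans. Amer. Math. Soc. {\bf 290}, 259--271 (1985)

\bibitem{bryant2}
Bryant, R.: Surfaces in conformal geometry, Proc. Sympos. Pure Math. {\bf 48}, 227--240 (1988)

\bibitem{bpp}
Burstall, F., Pedit, F., Pinkall, U.: Schwarzian derivatives and flows of surfaces, Contemp. Math. {\bf 308}, 39--61 (2002)

\bibitem{calabi1}
Calabi, E.: Isometric imbedding of complex manifolds, Ann. of Math. {\bf 58}, 1--23 (1953)

\bibitem{calabi2}
Calabi, E.: Minimal immersions of surfaces in Euclidean spheres, J. Diff. Geom. {\bf 1}, 111--125 (1967)

\bibitem{dpw}
Dorfmeister, J., Pedit, F., Wu, H.: Weierstrass type representation of harmonic maps into symmetric spaces, Comm. Anal. Geom. {\bf 6}, 633--668 (1998)

\bibitem{dw1}
Dorfmeister, J., Wang, P.: Willmore surfaces in spheres via loop groups I: generic cases and some examples, arXiv:1301.2756

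\bibitem{dw2}
Dorfmeister, J., Wang, P.: Classification of homogeneous Willmore surfaces in $S^n$, arXiv:1805.03632

\bibitem{ejiri}
Ejiri, N.: Willmore surfaces with a duality in $S^N(1)$, Proc. London Math. Soc. {\bf 57}, 383--416 (1988)

\bibitem{ho}
Hoffman, D., Osserman, R.: The geometry of the generalized Gauss map, Mem. Amer. Math. Soc. {\bf 236} (1980)

\bibitem{ken1}
Kenmotsu, K.: On minimal immersions of $R^2$ into $S^n$, J. Math. Soc. Japan {\bf 28}, 182--191 (1976)

\bibitem{ken2}
Kenmotsu, K.: Minimal surfaces with constant curvature in 4-dimensional space forms, Proc. Amer. Math. Soc. {\bf 89}, 133--138 (1983)

\bibitem{mw}
Ma, X., Wang, C.: Willmore surfaces of constant M\"obius curvature, arXiv:math/0609057

\bibitem{mcq}
McQuillan, M.: Diophantine approximations and foliations, Publ. Math. IH\'ES {\bf 87}, 121--174 (1998)

\bibitem{montiel}
Montiel, S.: Willmore two-spheres in the four-sphere, Trans. Amer. Math. Soc. {\bf 352}, 4469--4486 (2000)

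\bibitem{ps}
Pressley, A., Segal, G.: Loop groups, Oxford University Press, 1986

\bibitem{sakaki}
Sakaki, M.: Exceptional minimal surfaces whose Gauss images have constant curvature, Tokyo J. Math. {\bf 15}, 381--388 (1992)

\bibitem{sw}
Segal, G., Wilson, G.: Loop groups and equations of KdV type, Publ. Math. IH\'ES {\bf 61}, 5--65 (1985)

\bibitem{zalcman}
Zalcman, L.: A heuristic principle in complex function theory, Amer. Math. Monthly {\bf 82}, 813--817 (1975)

\end{thebibliography}
\end{document}
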